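\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\title{Decidability for $p$-adic Fields with an Additive Character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The field $\Q_p$ carries a standard additive character $\psi_p$, with kernel $\Z_p$. Its first-order theory becomes undecidable when $\psi_p$ is added to the language. It has been asked whether decidability is restored in continuous logic, where sentences take real values that need only be approximated, and what the axioms of that theory are, both for a single prime and as $p\to\infty$. We give axioms in both cases and show that both theories are decidable. Over the ring of adeles, on the other hand, we show that even the continuous theory is undecidable. The main ingredient is a flatness theorem for definable sets, which lets us eliminate quantifiers by alternating relaxation-and-rounding with branch-and-bound.
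\end{abstract}

\section{Introduction}

The $p$-adic fields are among the best understood structures with a decidable theory. Ax and Kochen~\cite{AK} and Ershov~\cite{Ershov} axiomatised and decided the theory of $\Q_p$ for each prime $p$, and Ax~\cite{Ax} did the same for the \emph{asymptotic theory}, which consists of the sentences true in $\Q_p$ for all large $p$. Much of the arithmetic of $\Q_p$, however, involves a further piece of structure: the \emph{additive character} $\psi_p(x)=e^{2\pi i\{x\}}$, where $\{x\}$ is the $p$-adic fractional part of $x$. This character underlies $p$-adic Fourier analysis, and it allows one to say where the solutions of a congruence modulo $p^n$ lie in the interval $[0,p^n)$.

Hrushovski observed that the first-order theory of $(\Q_p,\psi_p)$ is undecidable (see~\cite{Hrushovski} and~\cite[Section 16]{Derakhshan}). A similar obstacle arises over finite fields, where he overcame it by passing to \emph{continuous logic}~\cite{BBHU}. Here the field operations and equality remain exact, the character is a predicate with values in the unit circle, and the quantifiers are $\sup$ and $\inf$. A theory is called decidable if the values of its sentences can be approximated to any given precision. This is a gap version of the classical decision problem. Hrushovski~\cite{Hrushovski} axiomatised the continuous theory of finite fields of large characteristic with a nontrivial additive character, and proved it decidable.

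That paper ends with questions about $p$-adic characters. Derakhshan~\cite[Section 16]{Derakhshan} records two explicit problems, the second of which he learned from Hrushovski. Is the continuous theory of $(\Q_p,\psi_p)$ decidable? What are its axioms, for a single $p$ and asymptotically?

In this paper we solve both problems. For a single prime it suffices to say that the field is $p$-adically closed and that the character is trivial on the valuation ring and takes its standard values at the powers of $1/p$ (Theorem~\ref{thm:single}). Asymptotically one needs the axioms of Ax and Kochen, triviality on the valuation ring, and Hrushovski's axiom for the characters induced on the residue field (Theorem~\ref{thm:asymptotic}). Both theories are decidable, and so is the theory of the class of all $(\Q_p,\psi_p)$. The results are unconditional and concern the standard characters. By comparison, the axiomatisation proposed in~\cite{Hrushovski} for the standard characters of the fields $\F_p$ depends on an open problem in number theory. We also show that decidability does not extend to the adeles (Proposition~\ref{prop:adeles}), which strengthens the undecidability of their first-order theory with a character~\cite[Theorem 16.1]{Derakhshan}.

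Our method is taken from the work of Scoones, Shirmohammadi and Worrell~\cite{SSW} on multi-priced timed automata. They solve a gap problem for integer points in a polyhedron that depends on real parameters. As in Lenstra's algorithm~\cite{Lenstra}, a polyhedron that is wide in every lattice direction contains an integer point. Their observation is that, given a gap, only finitely many directions need be tested, and these do not depend on the parameters. Integrality can therefore be relaxed to a width condition in a decidable theory of fields. If this condition holds then one rounds; if it fails then one branches on the value of a linear form and eliminates a variable. We follow the same plan, with a constraint on the character in place of integrality and an arbitrary definable set in place of the polyhedron. Convexity is no longer available, and most of our work goes into a substitute for the Flatness Theorem (Theorem~\ref{thm:flat}). Because this substitute is uniform in the parameters, it applies under any quantifier prefix.

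Dichotomies between density in a torus and confinement to rational hyperplanes are known for definable sets over finite fields~\cite{Kowalski,Hrushovski} and in o-minimal structures~\cite{PS}. Our proof relies on the former in the residue field. Elsewhere it linearises on small balls, as in the $p$-adic method of stationary phase, using the Jacobian property of definable functions~\cite{CHR}. Additive characters of valued fields also feature in motivic integration~\cite{CL,HK}. There one closes a class of functions under integration, whereas continuous logic requires closure under suprema and infima. Over the reals, gap versions of first-order decision problems with bounded quantifiers were studied in~\cite{GAC}.

\section{Characters and Decision Problems}

\subsection{Fields with an Additive Character}

We write characters additively, with values in $\T:=\R/\Z$. For $t\in\T$ let $\|t\|$ be the distance from $t$ to $0$, and give $\T^n$ the maximum metric. A subset of $\T^n$ is \emph{$\varepsilon$-dense} if every point of $\T^n$ is within distance $\varepsilon$ of it. Since $\Q_p=\Z[1/p]+\Z_p$, there is a unique homomorphism $\lambda_p:\Q_p\to\T$ that vanishes on $\Z_p$ and sends $r\in\Z[1/p]$ to $r+\Z$. We have $\psi_p=e^{2\pi i\lambda_p}$.

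A \emph{structure} is a triple $(K,\cO,\lambda)$, where $K$ is a field of characteristic zero, $\cO$ is a valuation ring of $K$, and $\lambda:K\to\T$ is an additive homomorphism that vanishes on $\cO$. We apply $\lambda$ to vectors coordinatewise, and we abbreviate $(\Q_p,\Z_p,\lambda_p)$ to $\Q_p$. A \emph{field formula} is an ordinary first-order formula in the language of rings with a predicate for $\cO$. In particular, it does not mention $\lambda$. The predicate is only a convenience, since a single ring formula defines $\Z_p$ in $\Q_p$ for all $p$~\cite{CDLM}.

\emph{Formulas} are generated by the grammar
\[
\varphi ::= [\theta] \;\mid\; \|\lambda(t)-\tau\| \;\mid\; r \;\mid\; r\varphi \;\mid\; \varphi+\varphi \;\mid\; \max(\varphi,\varphi) \;\mid\; \sup\nolimits_y\varphi\,,
\]
where $\theta$ is a field formula, $t$ is a polynomial with integer coefficients, $\tau\in\Q/\Z$, and $r\in\Q$. In a given structure a formula denotes a bounded real-valued function of its free variables. The variables range over $K$, and $[\theta]$ is $1$ if $\theta$ holds and $0$ otherwise. We obtain $\min$ and $\inf$ by changing signs. A \emph{sentence} is a formula without free variables. By the Stone--Weierstrass Theorem, these formulas and those of~\cite{Hrushovski} approximate one another uniformly and effectively.

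A \emph{test function} is a map $F:\T^n\to\R$ built from rational constants and the maps $\bs t\mapsto\|\bs u^\top\bs t-\tau\|$, for $\bs u\in\Z^n$ and $\tau\in\Q/\Z$, by rational multiples, sums and maxima. From an expression for $F$ one can compute a Lipschitz constant and the value of $F$ at any rational point.

We will make repeated use of the following form of Kronecker's Theorem.

\begin{proposition}\label{prop:kronecker}
Let $E$ be a field of characteristic zero and $\chi:E\to\T$ a nonzero additive homomorphism. If $c_1,\ldots,c_n\in E$ are linearly independent over $\Q$, then $\{(\chi(c_1t),\ldots,\chi(c_nt)):t\in E\}$ is dense in $\T^n$.
\end{proposition}
\begin{proof}
The set is a subgroup of $\T^n$. If it is not dense then it is annihilated by some nonzero $\bs u\in\Z^n$. Then $\chi$ vanishes on $(\bs u^\top\bs c)E=E$, a contradiction.
\end{proof}

\begin{example}\label{ex:integers}
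Let $z\in\Q_p\setminus\Z$ and $\delta>0$. Then there is $x\in\Q_p$ with
\begin{equation}\label{eq:nonint}
\|\lambda_p(x)\|<\delta\quad\text{and}\quad\|\lambda_p(zx)\|>\tfrac14\,.
\end{equation}
For $z\notin\Q$ this follows from Proposition~\ref{prop:kronecker}. For $z=a/b$ in lowest terms with $b\geq2$, choose an integer $j$ with $\|aj/b\|\geq\frac13$ and take $x=bt$ with $\lambda_p(t)$ close to $j/b$. It follows that the formula $\sup_x(\|\lambda(zx)\|-n\|\lambda(x)\|)$ vanishes exactly when $z\in\{-n,\ldots,n\}$. Thus the character comes close to defining the rational integers.
\end{example}

\subsection{The Gap Evaluation Problem}

The \emph{Gap Evaluation Problem} for a structure takes as input a sentence $\varphi$ and a rational $\varepsilon>0$. The answer must be ``true'' if the value of $\varphi$ is at least $\varepsilon$ and ``false'' if it is at most $0$. Otherwise either answer is acceptable. By binary search this is equivalent to approximating the value of $\varphi$, that is, to deciding the continuous theory of the structure.

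The \emph{asymptotic values} of $\varphi$ are the limit points of the sequence of its values in $\Q_2,\Q_3,\Q_5,\ldots$. Following~\cite{Hrushovski}, we call the asymptotic theory decidable if, given $\varphi$ and $\varepsilon$, one can compute a finite set within Hausdorff distance $\varepsilon$ of the set of asymptotic values. Decidability of the theory of all $\Q_p$ is defined in the same way, using the set of all values.

The presence of a gap does not by itself ensure decidability. Consider the ring $\mathbb A$ of adeles of $\Q$ with its standard character $\lambda(x)=-x_\infty+\sum_p\lambda_p(x_p)$. Formulas over $\mathbb A$ are defined as above, with $\theta$ in the language of rings. In this setting small contributions from different primes can accumulate.

\begin{proposition}\label{prop:adeles}
The Gap Evaluation Problem for $(\mathbb A,\lambda)$ is undecidable.
\end{proposition}
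\begin{proof}
The idempotents of $\mathbb A$ correspond to sets of places, and if $e$ is a minimal idempotent then $e\mathbb A$ is the corresponding completion of $\Q$. The real place is the only one at which every element or its negative is a square, and $\Z_p$ is definable in $\Q_p$ uniformly in $p$. A set $S$ of primes is finite if and only if some adele is non-integral at every $p\in S$. Hence the idempotents $e_S$ of finite sets $S$ of primes form a definable set (cf.~\cite{Derakhshan}).

Let $\Pi:=\prod_p\Q_p$ be the unrestricted product. Every $\xi\in\Pi$ has the form $(x_p/y_p)_p$ for adeles $x,y$ with $y_p\neq0$ at all primes $p$. This interprets the ring $\Pi$ in $\mathbb A$. For finite $S$ the adele $e_S\xi$ is definable from $e_S$, $x$ and $y$. There is therefore a formula for
\[
s(\xi):=\inf_{S_0}\ \sup_{S\cap S_0=\emptyset}\|\lambda(e_S\xi)\|\,,
\]
where $S_0$ and $S$ range over finite sets of primes.

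Let $G$ be the group of all $\xi\in\Pi$ with $\sum_p\|\lambda_p(\xi_p)\|<\infty$. If $\xi\in G$ then $s(\xi)=0$. We claim that $s(\xi)\geq\frac14$ if $\xi\notin G$. Fix $S_0$. If $\|\lambda_p(\xi_p)\|\geq\frac14$ for some $p\notin S_0$, take $S=\{p\}$. Otherwise represent the terms $\lambda_p(\xi_p)$, $p\notin S_0$, in $(-\frac14,\frac14)$. The terms of one sign have a divergent sum, so some finite sum of them has absolute value in $[\frac14,\frac12]$. This proves the claim. Thus $\max(0,1-4s)$ is the indicator function of $G$, and every first-order statement about $(\Pi,G)$ translates into a sentence whose value is $1$ if the statement is true and $0$ if it is false.

The set $Z:=\{\zeta\in\Pi:\zeta G\subseteq G\}$ is definable in $(\Pi,G)$ and contains the diagonal copy of $\Z$. If $\zeta\in Z$ then $\zeta_p\in\Z$ for all but finitely many $p$. Indeed, otherwise we could apply~\eqref{eq:nonint} with $\delta=2^{-p}$ at infinitely many primes and obtain $\xi\in G$ with $\zeta\xi\notin G$. It follows that a polynomial with integer coefficients has a zero with coordinates in $Z$ if and only if it has an integer zero. This is a reduction from Hilbert's Tenth Problem.
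\end{proof}

\section{Axiom Systems}\label{sec:axioms}

\subsection{The Axioms}

For a prime $p$, a structure $(K,\cO,\lambda)$ is a \emph{model of $T_p$} if it satisfies the following conditions.
\begin{itemize}
\item[(P1)] The valued field $(K,\cO)$ is $p$-adically closed: it is henselian, its residue field is $\F_p$, and its value group is a $\Z$-group whose least positive element is the value of $p$.
\item[(P2)] $\lambda(p^{-n})=p^{-n}+\Z$ for all $n\geq1$.
\end{itemize}

Write $k$ for the residue field and $\bar t$ for the residue of $t\in\cO$. A \emph{uniformiser} is a generator $\varpi$ of the maximal ideal of $\cO$. It determines a homomorphism $\chi_\varpi:k\to\T$ by $\chi_\varpi(\bar t):=\lambda(t/\varpi)$. A structure is a \emph{model of $T_\infty$} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] The valued field $(K,\cO)$ is henselian, its residue field is pseudofinite of characteristic zero, and its value group is a $\Z$-group.
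\item[(A2)] Let $\varpi$ be a uniformiser, $1\leq j\leq n$, $q\geq2$, and $\bs\tau\in(\Q/\Z)^j$. Let $C$ be an absolutely irreducible curve in affine $n$-space over $k$. Suppose that no form $u_1x_1+\cdots+u_jx_j$, with $\bs u\in\Z^j$ and $0<\max_i|u_i|\leq(jq^2)^2$, is constant on $C$. Then some $\bs x\in C(k)$ satisfies $\|\chi_\varpi(x_1,\ldots,x_j)-\bs\tau\|\leq1/q$.
\end{itemize}
Condition (A2) is a variant of Hrushovski's axiom for pseudofinite fields with a character~\cite[Section 3]{Hrushovski}. Applied to the affine line, it shows that $\chi_\varpi\neq0$. Note that neither theory imposes any condition on $\lambda$ at elements of infinite negative valuation, apart from additivity.

\subsection{First-Order Form and Soundness}\label{sec:fo}

To obtain algorithms we express the axioms in classical logic. Add a second sort, an ordered $\Q$-vector space with a distinguished element $1>0$. Regard $\lambda$ as a map from $K$ to the interval $[0,1)$ of this sort that is additive modulo $1$ and vanishes on $\cO$. Each of $T_p$ and $T_\infty$ then becomes a recursively enumerable set of first-order sentences. For (A2) we take one sentence for each choice of $j,n,q,\bs\tau$ and each bound on the degrees of the equations of $C$. Here we use the standard fact that being an absolutely irreducible curve is, effectively, a first-order condition on the coefficients of these equations.

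We call the models of these sentences \emph{first-order models}. Every model is a first-order model, with second sort $\R$. Conversely, a first-order model gives a model if $\lambda$ is replaced by its standard part $\lambda^\circ:K\to\T$.

Clearly $\Q_p$ is a model of $T_p$. The corresponding statement for $T_\infty$ follows from the Weil bounds, as in~\cite{Hrushovski}.

\begin{proposition}\label{prop:sound}
Given a first-order axiom of $T_\infty$, one can compute $p_0$ such that the axiom holds in $\Q_p$ for all $p\geq p_0$.
\end{proposition}
\begin{proof}
Let $C$ be an absolutely irreducible affine curve of degree $d<p$ over $\F_p$, let $f$ be a linear form that is not constant on $C$, and let $\chi:\F_p\to\T$ be a nonzero homomorphism. There is an explicit constant $c=c(d)$ such that~\cite{AP,Bombieri}
\begin{equation}\label{eq:weil}
\bigl|\#C(\F_p)-p\bigr|\leq c\sqrt p
\qquad\text{and}\qquad
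\Bigl|\sum_{\bs x\in C(\F_p)}e^{2\pi i\chi(f(\bs x))}\Bigr|\leq c\sqrt p\,.
\end{equation}
By B\'ezout's Theorem, $d$ is bounded in terms of $n$ and the degrees of the equations of $C$. The only axioms in (A1) that can fail in $\Q_p$ are those that exclude a given residue characteristic and those that assert the existence of points on curves. The first estimate deals with the latter.

For (A2), put $m:=jq^2$, $r:=m^2$ and $\eta:=(2r+1)^{-j}$, and consider
\[
P(\bs t):=\prod_{i=1}^j\cos^{2r}(\pi t_i)\qquad(\bs t\in\T^j)\,.
\]
The Fourier coefficients of $P$ are nonnegative, have sum $1$, and are supported on $\{-r,\ldots,r\}^j$. The constant coefficient is the largest, so it is at least $\eta$. By~\eqref{eq:weil}, for large $p$ the average of $P(\chi_\varpi(x_1,\ldots,x_j)-\bs\tau)$ over $C(\F_p)$ is at least $\eta-c/(\sqrt p-c)$. This exceeds $\eta/2$ once $p$ passes a computable bound. On the other hand, $\cos^2(\pi t)\leq e^{-4\|t\|^2}$ and $e^{4m}\geq2(2m^2+1)$, so $\|\bs t\|>1/q$ implies
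\[
P(\bs t)\leq e^{-4r/q^2}=e^{-4mj}\leq\eta/2\,.
\]
Hence some point of $C(\F_p)$ is as required.
\end{proof}

\section{Decidability in the Local Case}

\subsection{Preliminaries}

We first collect the classical results that we need on the underlying valued fields.

\begin{theorem}[\cite{Ax,AK,Ershov}]\label{thm:ake}\leavevmode
\begin{enumerate}
\item The axioms (P1) are complete, so the field sentences true in $\Q_p$ are decidable, uniformly in $p$.
\item A valued field satisfies (A1) if and only if it is elementarily equivalent to a nonprincipal ultraproduct of the fields $\Q_p$. Its theory is determined by the isomorphism type of its subfield of algebraic numbers. It is decidable whether a field sentence holds in $\Q_p$ for infinitely many $p$.
\item If $K$ satisfies (A1), then every henselian valued subfield with the same residue field as $K$, and with value group generated by the value of a uniformiser of $K$, is an elementary substructure.
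\end{enumerate}
\end{theorem}

By Pas's quantifier elimination~\cite{Pas}, the structure induced on the residue field is that of a pure field. Together with the description of definable sets in pseudofinite fields~\cite[Section 2]{CDM}, this gives the following.

\begin{proposition}\label{prop:residue}
If $(K,\cO)$ satisfies (A1), then every subset of $k^j$ that is definable in $(K,\cO)$ with parameters is the projection of $W(k)$ to the first $j$ coordinates, for some affine algebraic set $W$ over $k$.
\end{proposition}

Next, let $K$ be a field with a henselian valuation ring $V\neq K$ of residue characteristic zero. We use a new letter because $V$ will not always be $\cO$. Write $\m$ for its maximal ideal and $|\cdot|$ for its valuation, in multiplicative notation. Let $\RV:=K^\times/(1+\m)\cup\{0\}$ and let $\rv:K\to\RV$ be the natural map. For a finite nonempty set $C\subseteq K$ and $b\notin C$, define the ball
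\[
B_C(b):=\{y:|y-b|<|b-c|\text{ for all }c\in C\}=\{y:\rv(y-c)=\rv(b-c)\text{ for all }c\in C\}\,.
\]
In the next statement definability refers to $(K,V)$.

\begin{proposition}\label{prop:hensel}
Let $A$ be a relatively algebraically closed subfield of $K$.
\begin{enumerate}
\item If $X\subseteq K$ is definable over $A\cup\RV$, then there is a finite set $C\subseteq A$ such that $B_C(b)\subseteq X$ for all $b\in X\setminus C$.
\item If $f:K\to K$ is definable over $A\cup\RV$, then there is a finite set $C\subseteq A$ such that $f$ is differentiable at every $b\notin C$ and
\[
f(y')-f(y)\in f'(b)\,(y'-y)\,(1+\m)\qquad\text{for all }y,y'\in B_C(b)\,.
\]
\item If $a,b\in K$ and $a$ is algebraic over $A(b)$, then $a=f(b)$ for some $f:K\to K$ definable over $A\cup\RV$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item 1 is the preparation property of henselian fields~\cite{Flenner,CHR}, together with the fact that finite $A$-definable sets consist of elements algebraic over $A$~\cite{vdD89}. Since balls are infinite, it implies that every finite subset of $K$ definable over $A\cup\RV$ lies in $A$. Given this, Item 2 is the Jacobian property~\cite[Section 3]{CHR}.

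Item 3 is also in~\cite{CHR}, and we recall the argument. Take a finite set $Z\ni a$, definable over $A\cup\{b\}\cup\RV$, of least cardinality, and let $\mu$ be its mean. By minimality $\rv(z-\mu)$ is the same for all $z\in Z$. The elements $z-\mu$ sum to zero and the residue characteristic is zero, so they all vanish. Thus $Z=\{a\}$.
\end{proof}

Finally, call a subgroup $\Lambda\subseteq\Z^n$ \emph{pure} if $\Z^n/\Lambda$ is torsion-free. A basis of a pure subgroup extends to a basis of $\Z^n$, so a unimodular change of coordinates turns $\Lambda$ into $\Z^h\times\{\bs0\}$ for some $h$. Such a change commutes with $\lambda$ and preserves density in $\T^n$.

\subsection{Relaxation and Rounding}

Let $\theta(\bs x,\bs z)$ be a field formula, where $\bs x$ has length $n\geq1$, and write $X_{\bs z}:=\{\bs x\in K^n:\theta(\bs x,\bs z)\}$. We want to know for which $\bs\tau\in\T^n$ the system
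\begin{equation}\label{eq:system}
\bs x\in X_{\bs z},\qquad\|\lambda(\bs x)-\bs\tau\|\leq\varepsilon
\end{equation}
has a solution. One obstruction is that $X_{\bs z}$ may be covered by a few \emph{slabs} $\{\bs x:\bs u^\top\bs x\in c+\cO\}$, with $\bs u\in\Z^n$ short, since $\bs u^\top\lambda(\bs x)$ is constant on such a slab. Let $U_N$ be the set of primitive vectors in $\{-N,\ldots,N\}^n$. The \emph{relaxed system} of order $N$ is the field formula
\begin{equation}\label{eq:relaxed}
\forall c_1,\ldots,c_N\ \exists\bs x\in X_{\bs z}\ \bigwedge_{\bs u\in U_N}\ \bigwedge_{i=1}^N\ \bs u^\top\bs x-c_i\notin\cO\,.
\end{equation}
If it fails then we say that $X_{\bs z}$ is \emph{$N$-flat}. We will show that, for some $N$ independent of $\bs z$, the relaxed system implies that~\eqref{eq:system} is solvable for every $\bs\tau$.

The first three propositions hold in a general setting. Let $(K,V)$ be as in Proposition~\ref{prop:hensel}, let $\lambda:K\to\T$ be an additive homomorphism, and suppose that $\varpi\in K^\times$ is such that
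\begin{equation}\label{eq:layer}
\lambda\text{ vanishes on }\varpi^{-1}\m\text{ but not on }L:=\varpi^{-1}V\,.
\end{equation}
Then $\chi(\bar t):=\lambda(t/\varpi)$ is a nonzero homomorphism on the residue field of $V$. Moreover $L$ is a $\Q$-vector space, and
\begin{equation}\label{eq:rv}
\ell\in L\ \text{ and }\ \rv(\ell')=\rv(\ell)\quad\Longrightarrow\quad\lambda(\ell')=\lambda(\ell)\,.
\end{equation}

We begin with rounding along a curve. The slowest coordinates are adjusted first. The faster ones are then adjusted by steps too small to disturb the earlier work.

\begin{proposition}\label{prop:ball}
Let $B\subseteq K$ be nonempty, $\gamma:B\to K^n$, and $\bs s\in K^n$. Suppose that for every nonzero $\bs u\in\Z^n$:
\begin{enumerate}
\item $\bs u^\top\bs s\neq0$ and $B+(\bs u^\top\bs s)^{-1}L\subseteq B$;
\item $\bs u^\top(\gamma(y')-\gamma(y))\in(\bs u^\top\bs s)(y'-y)(1+\m)$ for all $y,y'\in B$.
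\end{enumerate}
Then $\lambda(\gamma(B))$ is dense in $\T^n$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\sigma:=\max_i|s_i|$, which is also the maximum of $|\bs u^\top\bs s|$ over $\bs u\in\Z^n$. The subgroup $\{\bs u:|\bs u^\top\bs s|<\sigma\}$ is proper, and it is pure because nonzero integers are units of $V$. The hypotheses are invariant under unimodular changes of coordinates, so we may assume that this subgroup is $\Z^h\times\{\bs0\}$, with $h<n$. Then $|s_n|=\sigma$. Let $c_i$ be the residue of $s_i/s_n$. We have $c_1=\cdots=c_h=0$, while $c_{h+1},\ldots,c_n$ are linearly independent over $\Q$.

Fix $\bs\tau\in\T^n$ and $\delta>0$. By induction there is $y\in B$ with $\|\lambda(\gamma_i(y))-\tau_i\|<\delta$ for $i\leq h$. For $t\in V$ the point $y':=y+t/(\varpi s_n)$ lies in $B$, by Item 1. By Item 2 and~\eqref{eq:layer},
\[
\lambda(\gamma_i(y'))=\lambda(\gamma_i(y))+\chi(c_i\bar t)\qquad(i=1,\ldots,n)\,.
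\]
The first $h$ coordinates do not depend on $t$. By Proposition~\ref{prop:kronecker} we can choose $t$ so that the others are within $\delta$ of $\tau_{h+1},\ldots,\tau_n$.
\end{proof}

Item 1 above says that the curve is wide in every lattice direction. We next deduce this from a property of a single point. Let $A$ be a relatively algebraically closed subfield of $K$. Say that $\bs a\in K^n$ is \emph{wide over $A$} if $\bs u^\top\bs a\notin A+L$ for all nonzero $\bs u\in\Z^n$.

\begin{proposition}\label{prop:curve}
Let $\bs a\in K^n$ be wide over $A$, with all coordinates algebraic over $A(a_1)$. Then the set of points of $K^n$ that have the same type as $\bs a$ over $A\cup\RV$ has dense image in $\T^n$ under $\lambda$.
\end{proposition}
\begin{proof}
Put $b:=a_1$, so that $b\notin A$. By Proposition~\ref{prop:hensel}(3) we have $\bs a=\gamma(b)$ for some $\gamma:K\to K^n$ definable over $A\cup\RV$. Let
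\[
B:=\{y\in K:|y-b|<|b-c|\text{ for all }c\in A\}\,.
\]
If $X\ni\bs a$ is definable over $A\cup\RV$, then $B\subseteq\gamma^{-1}(X)$ by Proposition~\ref{prop:hensel}(1). Thus every point of $\gamma(B)$ has the same type as $\bs a$. By Proposition~\ref{prop:hensel}(2), the derivative $\bs s:=\gamma'(b)$ exists and Item 2 of Proposition~\ref{prop:ball} holds. It remains to check Item 1.

Fix $\bs u\neq\bs0$ and $c\in A$, and put $f:=\bs u^\top\gamma$. Let $C$ be given by Proposition~\ref{prop:hensel}(2) for $f$, enlarged so as to contain $c$. The set $f(B_C(b))$ is definable over $A\cup\RV$ and contains $\bs u^\top\bs a\notin A$. It therefore contains $B_D(\bs u^\top\bs a)$ for some finite $D\subseteq A$. Since $\bs a$ is wide, this ball contains $\bs u^\top\bs a+L$. In particular $f(y)-f(b)=1/\varpi$ for some $y\in B_C(b)$. By the choice of $C$ it follows that $\bs u^\top\bs s\neq0$ and
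\[
|\varpi\,\bs u^\top\bs s|^{-1}=|y-b|<|b-c|\,.
\]
As $c\in A$ was arbitrary, $B+(\bs u^\top\bs s)^{-1}L\subseteq B$.
\end{proof}

\begin{proposition}\label{prop:wide}
If $X\subseteq K^n$ is definable over $A\cup\RV$ and contains a point $\bs a$ that is wide over $A$, then $\lambda(X)$ is dense in $\T^n$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By shrinking $A$ we may assume that it is countable. We may also assume that $(K,V)$ is $\aleph_1$-saturated. Indeed, if we pass to a nonprincipal ultrapower over $\mathbb N$ and extend $\lambda$ by taking limits in $\T$, then the hypotheses are preserved and the closure of $\lambda(X)$ does not change.

Let $A'$ be the relative algebraic closure of $A(a_1)$ in $K$. The subgroup $\{\bs u:\bs u^\top\bs a\in A'+L\}$ is pure and nonzero. After a change of coordinates it is $\Z^h\times\{\bs0\}$ with $h\geq1$. Write
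\[
\bs a=(\bs a'+\bs\ell,\ \bs a'')\,,\qquad\bs a'\in(A')^h,\quad\bs\ell\in L^h\,.
\]
Then $\bs a'$ is wide over $A$ and $\bs a''$ is wide over $A'$. Since $A'$ has transcendence degree one over $A$ and $a_1'\notin A$, the field $A'$ is also the relative algebraic closure of $A(a'_1)$. Define
\[
Y:=\{(\bs x',\bs x''):\exists\bs\ell'\ (\rv(\bs\ell')=\rv(\bs\ell)\ \wedge\ (\bs x'+\bs\ell',\bs x'')\in X)\}\,.
\]
This set is definable over $A\cup\RV$ and contains $(\bs a',\bs a'')$. By~\eqref{eq:rv}, $\lambda(X)$ contains a translate of $\lambda(Y)$, so it suffices to show that $\lambda(Y)$ is dense.

Fix $(\bs\tau',\bs\tau'')\in\T^h\times\T^{n-h}$ and $\delta>0$. Proposition~\ref{prop:curve} gives $\bs b'$, of the same type as $\bs a'$ over $A\cup\RV$, with $\|\lambda(\bs b')-\bs\tau'\|<\delta$. By saturation there is $\bs b''$ such that $(\bs b',\bs b'')$ and $(\bs a',\bs a'')$ have the same type over $A$, $\rv(\varpi)$ and the parameters of $Y$. This type records that $\bs a''$ is wide over $A'$: for each $\bs u\neq\bs0$ and each nonzero polynomial over $A[\bs a']$, it says that the polynomial has no root in $\bs u^\top\bs a''+L$. Hence $\bs b''$ is wide over the relative algebraic closure $A''$ of $A(\bs b')$. The fibre $\{\bs x'':(\bs b',\bs x'')\in Y\}$ contains $\bs b''$ and is definable over $A''\cup\RV$. By induction it contains a point $\bs x''$ with $\|\lambda(\bs x'')-\bs\tau''\|<\delta$.
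\end{proof}

We now return to the theories of Section~\ref{sec:axioms}. From here on $T$ denotes either $T_\infty$ or one of the $T_p$.

\begin{proposition}\label{prop:round}
Let $(K,\cO,\lambda)$ be an $\aleph_1$-saturated first-order model of $T$. Let $X\subseteq K^n$ be defined by a field formula with parameters. If $X$ is not $N$-flat for any $N$, then $\lambda^\circ(X)$ is dense in $\T^n$.
\end{proposition}
\begin{proof}
Let $A$ be a countable elementary substructure of the valued field $(K,\cO)$ that contains the parameters of $X$. It is relatively algebraically closed in $K$. By saturation there is $\bs a\in X$ such that
\begin{equation}\label{eq:free}
\bs u^\top\bs a\notin A+\cO
\end{equation}
for all primitive $\bs u\in\Z^n$.

Suppose first that $T=T_p$. Take $V:=\cO[1/p]$ and $\varpi:=1$. The ring $V$ is a coarsening of $\cO$, so it is henselian. It has residue characteristic zero, and $V\neq K$ by saturation. Its maximal ideal lies in $\cO$ and $\lambda^\circ(1/p)\neq0$, so~\eqref{eq:layer} holds for $\lambda^\circ$. Since $\cO=\Z+p^m\cO$ for all $m$, we have $V=\Z[1/p]+\cO$. Thus $A+\cO$ equals the $\Q$-vector space $A+L$, and~\eqref{eq:free} shows that $\bs a$ is wide over $A$. As $\cO$ is definable in the ring $K$, the set $X$ is definable in $(K,V)$ over $A$. Proposition~\ref{prop:wide} now gives the result.

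Suppose next that $T=T_\infty$. Take $V:=\cO$ and let $\varpi\in A$ be a uniformiser. Again~\eqref{eq:layer} holds for $\lambda^\circ$. Since $A+\cO$ is a $\Q$-vector space, \eqref{eq:free} holds for all nonzero $\bs u$. After a change of coordinates the pure subgroup $\{\bs u:\bs u^\top\bs a\in A+L\}$ is $\Z^j\times\{\bs0\}$. If $j=0$ then Proposition~\ref{prop:wide} applies directly, so assume $j\geq1$ and write
\[
\bs a=(\bs d+\bs\ell,\ \bs a'')\,,\qquad\bs d\in A^j,\quad\bs\ell\in L^j\,.
\]
Then $\bs a''$ is wide over $A$. Let $\bs y\in k^j$ be the residue of $\varpi\bs\ell$ and let $k_0$ be the residue field of $A$. By~\eqref{eq:free} we have $\bs u^\top\bs y\notin k_0$ for all nonzero $\bs u\in\Z^j$.

Fix $\bs\tau\in(\Q/\Z)^j$ and $q\geq2$. We claim that some point $(\bs d+\bs\ell^*,\bs a^*)$ satisfies the same field formulas over $A$ as $\bs a$ and has $\|\lambda(\bs\ell^*)-\bs\tau\|\leq1/q$. By saturation it is enough to achieve this inequality within each $A$-definable set $Z$ such that $\bs a\in Z\subseteq(\bs d+L^j)\times K^{n-j}$.

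Let $Y\subseteq k^j$ be the set of residues of $\varpi(\bs x'-\bs d)$ for $(\bs x',\bs x'')\in Z$. By Proposition~\ref{prop:residue}, $Y$ is the projection of $W(k)$ for some algebraic set $W$. We can take $W$ to be defined over $k_0$, because $A$ is an elementary substructure. Choose a point of $W(k)$ above $\bs y$ and let $W_0\subseteq W$ be its locus over $k_0$. Since $k_0$ is relatively algebraically closed in $k$ and has characteristic zero, $W_0$ is absolutely irreducible. Moreover, for nonzero $\bs u\in\Z^j$ the element $\bs u^\top\bs y$ is transcendental over $k_0$, so the corresponding linear form is not constant on $W_0$. By Bertini's Theorem~\cite{Jouanolou}, a general hyperplane section of an absolutely irreducible variety of dimension at least two is absolutely irreducible. A nonconstant function remains nonconstant on a general section, since two general points lie on such a section. As $k$ is infinite, $W_0$ therefore contains an absolutely irreducible curve over $k$ on which none of the finitely many forms in (A2) is constant. Now (A2) gives $\bs y^*\in Y$ with $\|\chi_\varpi(\bs y^*)-\bs\tau\|\leq1/q$. Any point of $Z$ above $\bs y^*$ is as required, and the claim follows.

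The point $\bs a^*$ is wide over $A$ and lies in the set
\[
\{\bs x'':\exists\bs\ell'\ (\rv(\bs\ell')=\rv(\bs\ell^*)\ \wedge\ (\bs d+\bs\ell',\bs x'')\in X)\}\,,
\]
which is definable over $A\cup\RV$. By Proposition~\ref{prop:wide} and~\eqref{eq:rv}, the closure of $\lambda^\circ(X)$ contains $\{\lambda^\circ(\bs d)+\lambda^\circ(\bs\ell^*)\}\times\T^{n-j}$. Since $\bs\tau$ and $q$ were arbitrary, this closure is $\T^n$.
\end{proof}

\begin{theorem}[Flatness Theorem for definable sets]\label{thm:flat}
Given $T$, a field formula $\theta(\bs x,\bs z)$ and a rational $\varepsilon>0$, one can compute $N$ such that, in every model of $T$ and for every $\bs z$, either $X_{\bs z}$ is $N$-flat or $\lambda(X_{\bs z})$ is $\varepsilon$-dense in $\T^n$.
\end{theorem}
\begin{proof}
Fix an integer $q\geq2/\varepsilon$. Let $\Phi_N$ be the first-order sentence saying that, for all $\bs z$ satisfying~\eqref{eq:relaxed} and each of the finitely many $\bs\tau\in(\frac1q\Z/\Z)^n$, there is $\bs x\in X_{\bs z}$ with $\|\lambda(\bs x)-\bs\tau\|\leq1/q$. It suffices to find $N$ such that $T$ proves $\Phi_N$.

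Suppose that there is no such $N$. An $N$-flat set is also $(N+1)$-flat. Hence, by compactness, there are an $\aleph_1$-saturated first-order model of $T$, a tuple $\bs z$ and a point $\bs\tau$ such that $X_{\bs z}$ is not $N$-flat for any $N$, and $\|\lambda^\circ(\bs x)-\bs\tau\|\geq1/q$ for all $\bs x\in X_{\bs z}$. This contradicts Proposition~\ref{prop:round}. We can therefore find $N$ by enumerating proofs from $T$.
\end{proof}

\subsection{Decision Procedure}

We now use Theorem~\ref{thm:flat} to drive a recursive procedure that approximates $\lambda(X_{\bs z})$ by a finite set. An \emph{affine map} $\T^m\to\T^n$ will mean a map $\bs t\mapsto M\bs t+\bs\tau$, with $M$ an integer matrix and $\bs\tau$ rational. By convention, the empty set is at Hausdorff distance zero from itself and at infinite distance from every other set.

\begin{proposition}\label{prop:branch}
Given $T$, a field formula $\theta(\bs x,\bs z)$ and a rational $\varepsilon>0$, one can compute a finite list of pairs $(\sigma(\bs c,\bs z),S)$, where $\sigma$ is a field formula and $S$ is a finite set of affine maps, such that in every model of $T$ and for every $\bs z$:
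\begin{enumerate}
\item $\sigma(\bs c,\bs z)$ holds for some pair in the list and some $\bs c$;
\item whenever $\sigma(\bs c,\bs z)$ holds, $\{\alpha(\lambda(\bs c)):\alpha\in S\}$ is within Hausdorff distance $\varepsilon$ of $\lambda(X_{\bs z})$.
\end{enumerate}
\end{proposition}
\begin{proof}
We recurse on the length $n$ of $\bs x$. If $n=0$ then we pair $\theta$ with the unique map to $\T^0$, and $\neg\theta$ with the empty set.

Let $n\geq1$ and compute $N$ by Theorem~\ref{thm:flat}. The first pair in the list consists of the relaxed system~\eqref{eq:relaxed} and a finite set of constant maps whose values are $\varepsilon$-dense in $\T^n$. This pair satisfies Item 2, since both sets in question are $\varepsilon$-dense.

If the relaxed system fails then we branch. For $\bs u\in U_N$ choose a unimodular matrix $P_{\bs u}$ with first row $\bs u^\top$, and define
\[
X^{\bs u}_{\bs z,c}:=\{\bs x'\in K^{n-1}:(x_1,\bs x')\in P_{\bs u}X_{\bs z}\text{ for some }x_1\in c+\cO\}\,.
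\]
If $c_1,\ldots,c_N$ witness that $X_{\bs z}$ is $N$-flat then, since $\lambda$ vanishes on $\cO$,
\begin{equation}\label{eq:branch}
\lambda(X_{\bs z})=\bigcup_{\bs u\in U_N}\ \bigcup_{i=1}^N\ P_{\bs u}^{-1}\bigl(\{\lambda(c_i)\}\times\lambda(X^{\bs u}_{\bs z,c_i})\bigr)\,.
\end{equation}
Apply the procedure recursively to each family $X^{\bs u}$, with parameters $(\bs z,c)$ and with $\varepsilon$ divided by a Lipschitz constant of $P_{\bs u}^{-1}$.

For every way of selecting, for each $(\bs u,i)$, a pair $(\sigma_{\bs u,i},S_{\bs u,i})$ from the list for $X^{\bs u}$, we output one pair $(\sigma,S)$. The formula $\sigma$ says that $c_1,\ldots,c_N$ witness $N$-flatness and that $\sigma_{\bs u,i}(\bs c_{\bs u,i},\bs z,c_i)$ holds for all $(\bs u,i)$, where the $\bs c_{\bs u,i}$ are disjoint tuples of new variables. The tuple $\bs c$ consists of all the $c_i$ and $\bs c_{\bs u,i}$. The set $S$ consists of the affine maps that send $\lambda(\bs c)$ to $P_{\bs u}^{-1}(\lambda(c_i),\alpha(\lambda(\bs c_{\bs u,i})))$, for $\alpha\in S_{\bs u,i}$. Item 1 holds by induction, and Item 2 follows from~\eqref{eq:branch}.
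\end{proof}

Define an \emph{$\varepsilon$-description} of a formula $\varphi(\bs z)$ to be a finite list of pairs $(\theta_i(\bs x_i,\bs z),F_i)$, where $\theta_i$ is a field formula and $F_i$ is a test function, such that in every model of $T$ and for every $\bs z$:
\begin{enumerate}
\item $\theta_i(\bs x_i,\bs z)$ holds for some $i$ and some $\bs x_i$;
\item whenever $\theta_i(\bs x_i,\bs z)$ holds, $|\varphi(\bs z)-F_i(\lambda(\bs x_i))|\leq\varepsilon$.
\end{enumerate}
Thus, to evaluate $\varphi$, one solves a field formula and applies the character to the solution. Any solution will do.

\begin{theorem}\label{thm:elim}
Given $T$, a formula $\varphi$ and a rational $\varepsilon>0$, one can compute an $\varepsilon$-description of $\varphi$.
\end{theorem}
\begin{proof}
We use induction on $\varphi$. Constants are trivial. For $[\theta]$ take the pairs $(\theta,1)$ and $(\neg\theta,0)$. For $\|\lambda(t)-\tau\|$ pair the formula $x=t$ with the function $\|\cdot-\,\tau\|$. For a rational multiple, sum or maximum, take sufficiently precise descriptions of the arguments, on disjoint variables. For each choice of one pair from each description, conjoin the field formulas and apply the connective to the test functions.

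It remains to treat $\sup_y\varphi(y,\bs z)$. Take an $\frac\varepsilon2$-description $(\theta_i,F_i)_i$ of $\varphi$ and put $X^i_{\bs z}:=\{\bs x_i:\exists y\,\theta_i(\bs x_i,y,\bs z)\}$. These sets are not all empty, and
\[
\Bigl|\,\sup_y\varphi(y,\bs z)-\max_i\,\sup F_i(\lambda(X^i_{\bs z}))\Bigr|\leq\frac\varepsilon2\,.
\]
Let $\kappa>0$ be a common Lipschitz constant of the $F_i$, and apply Proposition~\ref{prop:branch} to each family $X^i$ with precision $\varepsilon/(2\kappa)$. For every choice of one pair $(\sigma_i(\bs c_i,\bs z),S_i)$ from each of the resulting lists, with the $S_i$ not all empty, output the formula $\bigwedge_i\sigma_i(\bs c_i,\bs z)$ and the test function
\[
(\bs t_i)_i\ \longmapsto\ \max_i\,\max_{\alpha\in S_i}F_i(\alpha(\bs t_i))\,.
\]
A choice with all $S_i$ empty has no solution, so these pairs form an $\varepsilon$-description.
\end{proof}

Since $p$-adically closed fields have definable Skolem functions~\cite{vdD84}, for $T=T_p$ we can take each $\bs x_i$ to be a definable function of $\bs z$. Theorem~\ref{thm:elim} then says that $T_p$ eliminates quantifiers, in the sense of continuous logic, once the sets and functions defined by field formulas are named. Applying it to sentences gives our first main result.

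\begin{theorem}\label{thm:single}
For each prime $p$, every sentence has the same value in all models of $T_p$. Thus $T_p$ axiomatises the continuous theory of $(\Q_p,\psi_p)$. The Gap Evaluation Problem for $\Q_p$ is decidable, uniformly in $p$.
\end{theorem}
\begin{proof}
Compute an $\varepsilon$-description $(\theta_i,F_i)_i$ of the given sentence $\varphi$. Some $\theta_i$ has a solution in $\Q_p=\Z[1/p]+\Z_p$. Hence there are $i$ and a vector $\bs r$ over $\Z[1/p]$ such that the field sentence
\[
\exists\bs x\ (\theta_i(\bs x)\ \wedge\ \bs x\equiv\bs r\bmod\cO)
\]
holds in $\Q_p$. By Theorem~\ref{thm:ake}(1) we can find such $i$ and $\bs r$ by enumeration, and the sentence holds in every model of $T_p$. By (P2), any witness $\bs x$ has $\lambda(\bs x)=\bs r$ modulo $1$. The value of $\varphi$ in every model is therefore within $\varepsilon$ of the rational number $F_i(\bs r)$.
\end{proof}

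For $T_\infty$ we need another way of finding a solution at which the character is known.

\begin{proposition}\label{prop:zero}
In a model of $T_\infty$, let $X\subseteq K^n$ be a nonempty set defined by a field formula without parameters. Then $\bs0$ lies in the closure of $\lambda(X)$.
\end{proposition}
\begin{proof}
Since $K$ is henselian of residue characteristic zero, there is a subfield $E\subseteq\cO$ that maps isomorphically onto $k$. Let $\varpi$ be a uniformiser. By Theorem~\ref{thm:ake}(3), the henselisation of $E(\varpi)$ is an elementary substructure of $(K,\cO)$, so it contains a point of $X$. Modulo $\cO^n$ this point equals $Q(1/\varpi)$, where $Q$ is a vector of polynomials over $E$ with zero constant terms. For any other uniformiser $\varpi'$, the $E$-isomorphism $\varpi\mapsto\varpi'$ extends to the henselisations, and both of these are elementary substructures. It follows that $\lambda(Q(y))\in\lambda(X)$ whenever $1/y$ is a uniformiser.

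We may assume $Q\neq\bs0$. Let $e_1,\ldots,e_m\in E$ be a basis of the additive group generated by the coefficients of $Q$. Their residues are linearly independent over $\Q$. It suffices to show that for all $d\geq1$ and $\delta>0$ there is $y$, with $1/y$ a uniformiser, such that
\begin{equation}\label{eq:small}
\|\lambda(e_ly^h)\|<\delta\qquad(1\leq l\leq m,\ 1\leq h\leq d)\,.
\end{equation}

We use induction on $d$. For $d=1$, Proposition~\ref{prop:kronecker} gives $t\in\cO$ such that $(\chi_\varpi(\bar e_l\bar t))_l$ is nonzero and at distance less than $\delta$ from $\bs0$. Then $t$ is a unit and we take $y:=t/\varpi$. Now let $d\geq2$ and suppose that $y$ satisfies~\eqref{eq:small} for $h<d$. For $t\in\cO$ put $y':=y(1+ty^{1-d})$. Then $1/y'$ is a uniformiser, and modulo $\cO$ we have
\[
(y')^h\equiv y^h\quad(h<d)\,,\qquad(y')^d\equiv y^d+d\,t\,y\,.
\]
So the conditions for $h<d$ are preserved, and $\lambda(e_l(y')^d)=\lambda(e_ly^d)+\chi_{1/y}(d\,\bar e_l\bar t)$. By Proposition~\ref{prop:kronecker} we can choose $t$ to meet the conditions for $h=d$.
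\end{proof}

This leads to our second main result.

\begin{theorem}\label{thm:asymptotic}
Given a sentence $\varphi$ and a rational $\varepsilon>0$, one can compute field sentences $\sigma_1,\ldots,\sigma_m$, rationals $r_1,\ldots,r_m$, and an integer $p_0$ with the following property. In every model of $T_\infty$, and in $\Q_p$ for every $p\geq p_0$, some $\sigma_i$ holds, and $|\varphi-r_i|\leq\varepsilon$ whenever $\sigma_i$ holds. Consequently:
\begin{enumerate}
\item The values of $\varphi$ in models of $T_\infty$ are exactly its asymptotic values. Thus $T_\infty$ axiomatises the asymptotic theory of $(\Q_p,\psi_p)$.
\item The value of $\varphi$ in a model of $T_\infty$ depends only on the isomorphism type of the subfield of algebraic numbers.
\item The asymptotic theory and the theory of all $(\Q_p,\psi_p)$ are decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
Compute an $\frac\varepsilon2$-description $(\theta_i,F_i)_i$ of $\varphi$ for $T_\infty$, and let $\kappa>0$ be a common Lipschitz constant of the $F_i$. Put $\sigma_i:=\exists\bs x\,\theta_i(\bs x)$ and $r_i:=F_i(\bs0)$. By Proposition~\ref{prop:zero}, applied to $\lambda^\circ$, the sentences
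\begin{equation}\label{eq:zero}
\sigma_i\ \rightarrow\ \exists\bs x\,\bigl(\theta_i(\bs x)\wedge\|\lambda(\bs x)\|\leq\varepsilon/(2\kappa)\bigr)
\end{equation}
hold in all first-order models of $T_\infty$. This gives the stated property for models of $T_\infty$.

The proofs of Proposition~\ref{prop:branch} and Theorem~\ref{thm:elim} use the theory only through the finitely many sentences $\Phi_N$ found in calls to Theorem~\ref{thm:flat}. The stated property therefore holds in any structure that satisfies these sentences and~\eqref{eq:zero}. We can find proofs of all of them from $T_\infty$ by enumeration. These proofs use finitely many axioms, and Proposition~\ref{prop:sound} yields $p_0$.

For Item 1, a nonprincipal ultraproduct of the structures $\Q_p$, with the character defined by taking limits, is a model of $T_\infty$ by Proposition~\ref{prop:sound}. By \L o\'s's Theorem for continuous logic~\cite{BBHU}, every asymptotic value is attained in such an ultraproduct. Conversely, a model of $T_\infty$ satisfies some $\sigma_i$, which holds in infinitely many $\Q_p$ by Theorem~\ref{thm:ake}(2). The value of $\varphi$ in the model is thus within $2\varepsilon$ of its value in infinitely many $\Q_p$. As $\varepsilon$ is arbitrary, it is an asymptotic value.

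Item 2 follows from Theorem~\ref{thm:ake}(2), since the field sentences true in a model determine the value of $\varphi$ to arbitrary precision.

For Item 3, use Theorem~\ref{thm:ake}(2) to compute the set of those $r_i$ for which $\sigma_i$ holds in infinitely many $\Q_p$. This set is within Hausdorff distance $\varepsilon$ of the set of asymptotic values. Each remaining $\sigma_i$ is refutable from (A1), so by Proposition~\ref{prop:sound} we can effectively increase $p_0$ until these sentences fail for all $p\geq p_0$. To approximate the set of all values it then remains to treat the primes $p<p_0$, which we do by Theorem~\ref{thm:single}.
\end{proof}

\begin{remark}\label{rem:constant}
The prime $p$ is not named in the asymptotic language. This is why Theorem~\ref{thm:asymptotic} avoids the equidistribution problems that arise in~\cite{Hrushovski} for the standard character of $\F_p$. That character is $\chi_\varpi$ for the particular uniformiser $\varpi=p$, whereas in Proposition~\ref{prop:zero} we are free to choose the uniformiser. Theorem~\ref{thm:elim} remains valid if a constant for $p$ is added, since the constant can be treated as a free variable. We make no claim about decidability of the asymptotic theory in that larger language.
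\end{remark}

\section{Conclusion}

We have shown that the decidability theorems of Ax, Kochen and Ershov survive the addition of the standard additive character, provided that values are only required up to a prescribed error. For a single prime the character needs no axioms beyond the evident ones. Asymptotically, the only further input is the Weil bound in the residue field. Proposition~\ref{prop:adeles} shows that these results are local in nature: they fail once the characters at different primes can be added together.

Our procedure finds the number of slabs in Theorem~\ref{thm:flat} by searching for a proof, and so it comes with no complexity bound. It would be interesting to obtain explicit bounds from cell decomposition. Another question is whether integration against Haar measure can be added to the quantifiers $\sup$ and $\inf$ without losing decidability, as averaging can over finite fields~\cite{Hrushovski}.

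\end{document}
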